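\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Generalized Forchheimer flows of any degree]{Optimal Estimates and Lipschitz Stability for Generalized Forchheimer Flows of Any Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study slightly compressible fluids obeying a generalized Forchheimer law, with a time-dependent flux prescribed on the boundary. The degree of the Forchheimer polynomial is arbitrary and the flux need only be measurable in time. On a Lipschitz domain we bound the maximum of the shifted pressure, uniformly in time, with optimal growth in the flux. We then prove that the shifted pressure is a Lipschitz function of the initial data, the flux and the Forchheimer coefficients, in the maximum norm over the whole domain and uniformly in time. The Lipschitz constants also have optimal growth. On a $C^2$ domain, a bounded flux produces a velocity which grows at most logarithmically near the boundary. This gives Lipschitz stability between laws of different degrees, including Darcy's law. The pressure gradient is Lipschitz stable in interior $L^\infty$-norms and in global space-time $L^s$-norms for $s<2$. We show that the latter property fails for large $s$.
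\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At high velocities, flows in porous media depart from Darcy's linear law and are usually described by one of Forchheimer's empirical laws. All of these have the form $g(|u|)u=-\nabla p$, where $u$ is the velocity, $p$ is the pressure, and $g$ is a generalized polynomial with non-negative coefficients. For slightly compressible fluids the pressure then solves a degenerate parabolic equation. Its analysis was developed in \cite{ABHI,HI1} and, for a prescribed boundary flux $\psi$, in \cite{HI2}. In the flux problem the mean of $p$ is known explicitly, so one studies the shifted pressure $\bar p$ obtained by subtracting it.

The closest work to ours is by Hoang, Kieu and Phan \cite{HKP}. Under the Strict Degree Condition $\deg(g)<4/(n-2)$, they bound $\|\bar p(t)\|_{L^\infty}$ for all time \cite[Theorem 3.4]{HKP} and estimate the derivatives of $p$ in the interior. They also prove H\"older dependence on the flux and on the coefficients of $g$ in interior norms \cite[Sections 4 and 5]{HKP}. For the two-term law in $\R^3$, their large-time bound is of order $\|\psi\|_{L^\infty}^{16/3}$, and their H\"older exponents for the pressure are less than $1/5$ in the flux and $1/10$ in the coefficients. These stability estimates involve $\psi_t$. For the coefficients, the large-time ones also require $\int_0^\infty\|\psi\|_{L^\infty}^2dt<\infty$. Polynomials of higher degree are left open in \cite{HKP}.

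For Dirichlet data, the restriction on the degree was removed in \cite{HIKS} for stability in integral norms, and in \cite{HK1,HK2} for maximum estimates of a single solution. Heterogeneous media are treated in \cite{CH}. For equations of $p$-Laplace type, see \cite{CoH} for smoothing estimates. See also \cite{KL} for convergence rates in the maximum norm for Dirichlet problems on finite time intervals; those rates depend on the H\"older exponent of the solutions.

In this paper we obtain the optimal form of the pressure estimates of \cite{HKP}, for every degree and up to the boundary. Let $U$ be a Lipschitz domain, and let $M$ bound the fluxes for large time in $L^m(\partial U)$, where $m>(n-1)(1+\deg(g))$. For bounded initial data we prove
\begin{align}
\limsup_{t\to\infty}\|\bar p(t)\|_{L^\infty(U)}&\le CMg(M),\label{i1}\\
\limsup_{t\to\infty}\|\bar p_1(t)-\bar p_2(t)\|_{L^\infty(U)}&\le Cg(M)\limsup_{t\to\infty}\|\psi_1(t)-\psi_2(t)\|_{L^m},\label{i2}
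\end{align}
together with corresponding estimates for all $t\ge0$. The constant $C$ depends only on $U$, $m$ and $\deg(g)$. Thus the exponent $16/3$ above becomes $2$, and the H\"older exponent becomes $1$. If the coefficient vectors of the two flows differ, staying in a fixed compact set, and $M\ge 1$, then one adds a multiple of $Mg(M)|\vec a^{(1)}-\vec a^{(2)}|$ to the right-hand side of \eqref{i2}. Each of these bounds is attained up to a constant factor, and the threshold for $m$ cannot be lowered.

The main difficulty is that the equation for $p_1-p_2$ degenerates where $\nabla p_1$ or $\nabla p_2$ is large, and these gradients are unbounded in general. We therefore apply Moser's iteration \cite{Moser} to the weighted integrals
\[
\int_U\big(1+\kappa\bar p_1^2+\kappa\bar p_2^2\big)\big(|\bar p_1-\bar p_2|^2+\delta^2\big)^{s/2}dx .
\]
The weight produces extra dissipation exactly where the equation degenerates. The resulting differential inequality is homogeneous, which is why no degree condition appears and why the estimates are linear. For gradient bounds of a single solution, the use of its boundedness in a similar way goes back to Bernstein and to Ladyzhenskaya and Uraltseva; see \cite{LSU} and \cite[Lemma 3.7]{HKP}. Our velocity estimate rests on the two-point maximum principle of Ishii and Lions \cite{IL}. We use the reflection of directions found in \cite{AC} and, as in \cite{BD,Pat}, a barrier involving the distance to the boundary. The passage from stability to a bound for $\bar p_t$ follows the scaling idea of B\'enilan and Crandall \cite{BC}.

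The plan of the paper is the following. Section \ref{sec2} describes the problem and collects basic inequalities. In section \ref{sec3} we prove the weighted estimate (Proposition \ref{key}), the pressure bounds (Theorem \ref{sup}) and a logarithmic bound for the velocity (Theorem \ref{vel}). Section \ref{sec4} treats the dependence on the initial and boundary data, for the pressure in Theorem \ref{data} and for its gradient in Theorem \ref{grad}. It also contains the examples showing optimality. Section \ref{sec5} treats the dependence on the coefficients (Theorem \ref{coef}) and on the whole polynomial (Theorem \ref{law}), and derives a global bound for $\bar p_t$ (Theorem \ref{time}). Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec2}

A Forchheimer polynomial is a function
\[
g(s)=a_0s^{\alpha_0}+a_1s^{\alpha_1}+\dots+a_Ns^{\alpha_N},\qquad s\ge0,
\]
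with real exponents $0=\alpha_0<\dots<\alpha_N=\deg(g)$ and coefficients $a_j\ge0$, $a_0,a_N>0$. We allow $N=0$, which is Darcy's law. Put $G(s)=sg(s)$. The relation $g(|u|)u=-\nabla p$ is equivalent to
\[
u=-A(\nabla p),\qquad\text{where } A(y)=K(|y|)y \text{ and } K(G(s))=1/g(s).
\]
In particular $|\nabla p|=G(|u|)$. Throughout, we fix $n\ge2$, a number $\alpha>0$ with $\deg(g)\le\alpha$, and a finite exponent $m>(n-1)(1+\alpha)$. We set
\[
a=\frac{\alpha}{1+\alpha},\qquad q=2-a,\qquad \rho=\frac{mn}{n-1}.
\]
A prime on an exponent denotes its conjugate. Note that $\rho>n/(q-1)>q'$. We have
\begin{equation}\label{struct}
0\le sg'(s)\le\alpha g(s),\qquad\text{equivalently,}\qquad -aK(\xi)\le\xi K'(\xi)\le0 .
\end{equation}
Hence $K$ is non-increasing, $\xi K(\xi)$ is increasing, and
\begin{equation}\label{doub}
g(s)\le g(\lambda s)\le\lambda^\alpha g(s)\qquad\text{for }\lambda\ge1 .
\end{equation}
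The symmetric matrix $DA(y)$ has the eigenvalue $K(|y|)$ on $y^\perp$. In the direction of $y$ it has an eigenvalue in $[(1-a)K(|y|),K(|y|)]$.

\begin{lemma}
Let $y,y'\in\R^n$ and $\xi=\max\{|y|,|y'|\}$. Then
\begin{equation}\label{mono}
(A(y)-A(y'))\cdot(y-y')\ge(1-a)K(\xi)|y-y'|^2,\qquad |A(y)-A(y')|\le2K(\xi)|y-y'|.
\end{equation}
If $A_1,A_2$ correspond to two polynomials $g_1,g_2$, then
\begin{equation}\label{pert}
|A_2(y)-A_1(y)|\le s\,\Big|\frac{g_2(s)}{g_1(s)}-1\Big|,\qquad\text{where } s=|A_2(y)|.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is known \cite[Lemma 5.2]{HI1}, and follows by integrating $DA$ from $y'$ to $y$. For the second, let $|y'|\le|y|$ and write
\[
A(y)-A(y')=K(|y|)(y-y')-\big(K(|y'|)-K(|y|)\big)y' .
\]
The last term has length at most $K(|y|)(|y|-|y'|)$, because $\xi K(\xi)$ is increasing. For \eqref{pert}, let $\tilde s=|A_1(y)|$, so that $G_1(\tilde s)=G_2(s)$. Since $g_1$ is non-decreasing,
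$g_1(s)|\tilde s-s|\le|G_1(\tilde s)-G_1(s)|=s|g_2(s)-g_1(s)|$.
\end{proof}

Let $U\subset\R^n$ be a bounded, connected Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$, and let $Q_T=U\times(0,T)$. As in \cite{HKP}, the pressure solves
\begin{equation}\label{ibvp}
p_t=\nabla\cdot A(\nabla p)\ \text{ in }U,\qquad -A(\nabla p)\cdot\nu=\psi\ \text{ on }\Gamma,\qquad p(\cdot,0)=p_0 .
\end{equation}
We always assume $p_0\in L^2(U)$ and $\psi\in L^\infty(0,T;L^m(\Gamma))$ for every $T$. Let $q_K\in[q,2]$ be the exponent for which $K(\xi)$ is comparable to $(1+\xi)^{q_K-2}$, and let $V=W^{1,q_K}(U)\cap L^2(U)$. The \emph{energy class} consists of the functions $p\in C([0,T];L^2(U))\cap L^{q_K}(0,T;V)$ with $p_t\in L^{q_K'}(0,T;V^*)$. A solution is a function in this class with $p(0)=p_0$ and
\begin{equation}\label{weak}
\langle p_t,\varphi\rangle=-\int_UA(\nabla p)\cdot\nabla\varphi\,dx-\int_\Gamma\psi\varphi\,d\sigma\qquad\text{for }\varphi\in V\text{ and a.e. }t.
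\end{equation}
By the theory of monotone operators \cite[Chapter 2]{Lions}, the solution exists and is unique, and $p_0\mapsto p(t)$ is non-expansive in $L^2(U)$.

We also use the \emph{regularized laws} $K_j=K+1/j$, with $G_j$ the inverse of $\xi K_j(\xi)$ and $g_j(s)=G_j(s)/s$. They satisfy \eqref{struct}, and $G_j\uparrow G$. The constants in section \ref{sec3} depend on the law only through \eqref{struct}, so the same constants serve for the regularized laws.

For $M>0$, problem \eqref{ibvp} is preserved by the substitution
\begin{equation}\label{scale}
p\to\frac{p(x,g(M)t)}{G(M)},\qquad \psi\to\frac{\psi(x,g(M)t)}{M},\qquad g\to\frac{g(Ms)}{g(M)},
\end{equation}
which we call \emph{normalizing at $M$}. The new law satisfies \eqref{struct} and $g(1)=K(1)=1$. Hence it satisfies
\begin{equation}\label{norm}
K(\xi)\ge\min\{1,\xi^{-a}\},\qquad K(\xi)\xi^2\ge\xi^q-1 .
\end{equation}

\begin{notation}
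We write $\bar\varphi=\varphi-|U|^{-1}\int_U\varphi\,dx$. Norms of fluxes are taken over $\Gamma$, and other spatial norms over $U$. Suprema and upper limits are essential ones. The positive constants $C,c,k$ depend only on $U,\alpha,m$, unless more is indicated. By \eqref{doub}, replacing $M$ with $CM$ in our estimates only changes the constants. We do this without further comment.
\end{notation}

\begin{lemma}\label{emb}
{\rm(i)} There is a vector field $F=F[\psi]$ on $Q_T$ with $\sup_t\|F\|_{L^\rho}\le C\sup_t\|\psi\|_{L^m}$ such that $\int_\Gamma\psi\bar\varphi\,d\sigma=\int_UF\cdot\nabla\varphi\,dx$ for $\varphi\in V$ and a.e. $t$. Consequently, \eqref{weak} gives
\begin{equation}\label{barp}
\langle\bar p_t,\varphi\rangle=-\int_U(A(\nabla p)+F)\cdot\nabla\varphi\,dx .
\end{equation}

{\rm(ii)} If $\|H\|_{L^\rho}\le\Lambda$, $z\in W^{1,q}(U)$ and $0<\eps\le1$, then
\[
\int_U(1+|H|^{q'})|z|^qdx\le\eps\int_U|\nabla z|^qdx+C(\Lambda)\eps^{-k}\int_U|z|^qdx .
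\]
\end{lemma}

\begin{proof}
(i) By the choice of $\rho$, the trace operator maps $W^{1,\rho'}(U)$ into $L^{m'}(\Gamma)$. Together with Poincar\'e's inequality, this shows that $\nabla\varphi\mapsto\int_0^T\!\int_\Gamma\psi\bar\varphi$ is a functional of norm at most $C\sup_t\|\psi\|_{L^m}$ on a subspace of $L^1(0,T;L^{\rho'}(U)^n)$. Apply the Hahn--Banach theorem. For \eqref{barp}, note that $\langle\bar p_t,\varphi\rangle=\langle p_t,\bar\varphi\rangle$.

(ii) Since $\rho/q'>n/q$, H\"older's inequality bounds the left-hand side by $C\|z\|_{L^r}^q$ for some $r\in(q,nq/(n-q))$. Now use interpolation and the Sobolev and Young inequalities.
\end{proof}

\section{Estimates of solutions}\label{sec3}

\subsection{A weighted estimate for differences}
We begin with two bounded functions on a short time interval. In this subsection the constants may also depend on $\theta$ and $\Lambda$.

\begin{lemma}\label{local}
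Let $K(1)=1$, $0\le\theta<1-a$, $\Lambda\ge1$, $\delta>0$ and $T\le1$. Let $v_1,v_2$ be in the energy class, with $|v_i|\le1$ and
\[
\langle\partial_tv_i,\varphi\rangle=-\int_U(A(\nabla v_i)+F_i)\cdot\nabla\varphi\,dx\qquad\text{for }\varphi\in V.
\]
Put $v=v_1-v_2$ and $\xi=\max\{|\nabla v_1|,|\nabla v_2|\}$. Suppose
\[
|F_i|\le H,\qquad |F_1-F_2|\le\delta H,\qquad H=H_1+\Lambda\xi^\theta,\qquad H_1\ge0,\qquad \sup_t\|H_1\|_{L^\rho}\le\Lambda .
\]
Then, with $J=\iint_{Q_T}K(\xi)|\nabla v|^2dxdt$, we have
\begin{align}
&\|v(T)\|_{L^\infty}\le C(\|v(0)\|_{L^\infty}+\delta),\label{l1}\\
&\|v(1)\|_{L^\infty}\le C(\|v\|_{L^1(Q_1)}+\delta)\qquad\text{if }T=1,\label{l2}\\
&\|v(T)\|_{L^2}^2+(1-a)J\le\|v(0)\|_{L^2}^2+C\delta^2,\qquad \|\nabla v\|_{L^q(Q_T)}^2\le CJ.\label{l3}
\end{align}
\end{lemma}

\begin{proof}
Let $s\ge2$, $w=(v^2+\delta^2)^{1/2}$ and $f=w^s$. As a function of $v$, it has $f'=sw^{s-2}v$ and $f''=sw^{s-4}((s-1)v^2+\delta^2)$. Thus
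\begin{equation}\label{ff}
|f'|\le sw^{s-1},\qquad sw^{s-2}\le f''\le s^2w^{s-2},\qquad (f')^2\le2ff''.
\end{equation}
Let $\kappa=(1-a)/73$ and $\Phi=1+\kappa(v_1^2+v_2^2)$. Then $1\le\Phi\le2$ and $|\nabla\Phi|\le4\kappa\xi$.

The product $\Phi f$ is a smooth function of the bounded pair $(v_1,v_2)$. Its partial derivatives are $\Phi f'+2\kappa v_1f$ and $-\Phi f'+2\kappa v_2f$, and we use them as test functions in the equations for $v_1$ and $v_2$. The chain rule, justified by Steklov averaging, gives
\begin{equation}\label{chain}
\ddt\int_U\Phi f\,dx=-\int_U\big\{\mathcal B(A(\nabla v_1),A(\nabla v_2))+\mathcal B(F_1,F_2)\big\}dx,
\end{equation}
where
\[
\mathcal B(Z_1,Z_2)=(Z_1-Z_2)\cdot(\Phi f''\nabla v+f'\nabla\Phi)+2\kappa\sum_{i=1}^2Z_i\cdot(f\nabla v_i+v_if'\nabla v).
\]

Put $X=(K(\xi)f'')^{1/2}|\nabla v|$ and $Y=(K(\xi)f)^{1/2}\xi$. We have $|A(\nabla v_i)|\le K(\xi)\xi$ and $\sum_iA(\nabla v_i)\cdot\nabla v_i\ge K(\xi)\xi^2$. With \eqref{mono} and \eqref{ff}, this yields
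\begin{align*}
\mathcal B(A(\nabla v_1),A(\nabla v_2))&\ge(1-a)X^2+2\kappa Y^2-12\kappa K(\xi)\xi|f'||\nabla v|\\
&\ge73\kappa X^2+2\kappa Y^2-12\sqrt2\,\kappa XY\ \ge\ \kappa(X^2+Y^2).
\end{align*}
Now let $\eta=\max\{\xi,|\nabla v|/w\}$. Since $K$ is non-increasing, \eqref{norm} gives the key inequality
\[
X^2+Y^2\ge K(\xi)\eta^2w^s\ge K(\eta)\eta^2w^s\ge(\eta^q-1)w^s .
\]
For the forcing terms we use $\delta\le w$ and $4\kappa\le1$ to get
\[
|\mathcal B(F_1,F_2)|\le\delta H\big(2s^2w^{s-2}|\nabla v|+sw^{s-1}\xi\big)+H\big(w^s\xi+sw^{s-1}|\nabla v|\big)\le4s^2H\eta w^s .
\]
Since $\xi\le\eta$ and $1+\theta<q$, Young's inequality gives $4s^2H\eta\le\frac\kappa2\eta^q+Cs^k(1+H_1^{q'})$. The function $z=w^{s/q}$ satisfies $|\nabla z|^q\le s^2\eta^qw^s$. Therefore \eqref{chain} implies
\[
\ddt\int_U\Phi w^sdx+\frac{\kappa}{2s^2}\int_U|\nabla z|^qdx\le Cs^k\int_U(1+H_1^{q'})z^qdx .
\]
Apply Lemma \ref{emb}(ii) with $\eps=cs^{-k-2}$. With a larger $k$ we obtain, for all $s\ge2$,
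\[
\ddt\int_U\Phi w^sdx+\frac{\kappa}{4s^2}\int_U|\nabla w^{s/q}|^qdx\le Cs^k\int_Uw^sdx .
\]
Since $|v|\le w\le|v|+\delta$, Lemma \ref{moser} gives \eqref{l1} and \eqref{l2}.

To prove \eqref{l3}, test the $i$-th equation with $v_i$ and add. This gives $\iint(\xi^q-1)\le|U|+2\iint H\xi$. By Young's inequality and \eqref{norm},
\[
\iint_{Q_T}\big(\xi^q+H^{q'}+K(\xi)^{-q/a}\big)dxdt\le C .
\]
H\"older's inequality now gives the second estimate in \eqref{l3}. It also gives $\iint H^2/K(\xi)\le C$, because $2/q'+a/q=1$. Finally, testing the difference of the equations with $v$, we find
\[
\frac12\ddt\|v\|_{L^2}^2+(1-a)\int_UK(\xi)|\nabla v|^2\le\delta\int_UH|\nabla v|\le\frac{1-a}2\int_UK(\xi)|\nabla v|^2+C\delta^2\int_U\frac{H^2}{K(\xi)} .
\]
Integration in time completes the proof.
\end{proof}

We pass to long time intervals. Given two pressures $p_1,p_2$ with fluxes $\psi_1,\psi_2$, and a number $M>0$, we write $P=p_1-p_2$, $\Psi=\psi_1-\psi_2$ and
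\begin{equation}\label{Ddef}
\D(t)=e^{-ct/g(M)}\|\bar P(0)\|_{L^\infty}+g(M)\sup_{0\le\tau\le t}e^{-c(t-\tau)/g(M)}\|\Psi(\tau)\|_{L^m}.
\end{equation}
In each statement, $c>0$ has the same dependence as the constant $C$. We also set
\[
I_t=(\max\{t-g(M),0\},t),\qquad \|Z\|_{s,t}=\Big(\frac1{g(M)}\int_{I_t}\int_U|Z|^sdxd\tau\Big)^{1/s}.
\]

\begin{proposition}\label{key}
Let $0\le\theta<1-a$, $\Lambda\ge1$, $0\le\eps\le\Lambda$ and $M,T>0$. Let $p_1$ be a solution with flux $\psi_1$. Let $p_2$ be in the energy class and satisfy \eqref{weak} with flux $\psi_2$ and with $A(\nabla p_2)+B$ in place of $A(\nabla p_2)$. Suppose that on $(0,T)$
\begin{gather*}
\|\psi_i\|_{L^m}\le\Lambda M,\qquad \|\bar p_i\|_{L^\infty}\le\Lambda G(M),\\
|B|\le\Lambda\eps M\big\{H_0+(|\nabla p_2|/G(M))^\theta\big\},\qquad H_0\ge 0,\qquad \|H_0\|_{L^\rho}\le\Lambda .
\end{gather*}
Then for $0\le t\le T$, with $\xi=\max\{|\nabla p_1|,|\nabla p_2|\}$,
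\begin{equation}\label{keyest}
\|\bar P(t)\|_{L^\infty}+\|\nabla P\|_{q,t}+\Big(\int_{I_t}\int_UK(\xi)|\nabla P|^2dxd\tau\Big)^{1/2}\le C\big(\D(t)+\eps G(M)\big).
\end{equation}
\end{proposition}

\begin{proof}
After normalizing at $\Lambda M$ we have $K(1)=1$, $\|\psi_i\|_{L^m}\le1$ and $|\bar p_i|\le1$. Let $F_0=F[\Psi/\|\Psi(t)\|_{L^m}]$, with the convention $0/0=0$. The functions $v_i=\bar p_i$ satisfy the equations of Lemma \ref{local} with
\[
F_1=F[\psi_2]+\|\Psi(t)\|_{L^m}F_0,\qquad F_2=F[\psi_2]+B .
\]
So that lemma applies on every interval of length at most $1$, with $H_1=C(|F[\psi_2]|+|F_0|+H_0)$. We may take for $\delta$ any positive upper bound of $\delta(t)=\|\Psi(t)\|_{L^m}+\eps$ on the interval.

Let $y_j=\|\bar P(j)\|_{L^2}^2$. Let $J_j$ and $\delta_j$ be the integral $J$ and the supremum of $\delta(t)$ for the interval $(j-1,j)$. By \eqref{l2}, Poincar\'e's inequality and \eqref{l3},
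\begin{equation}\label{fill}
|U|^{-1}y_j\le\|\bar P(j)\|_{L^\infty}^2\le C(J_j+\delta_j^2),\qquad y_j+(1-a)J_j\le y_{j-1}+C\delta_j^2 .
\end{equation}
Hence $(1+c_1)y_j\le y_{j-1}+C\delta_j^2$ for some $c_1>0$. Choose $c>0$ with $e^{2c}<1+c_1$, and put
\[
E(t)=e^{-ct}\|\bar P(0)\|_{L^\infty}+\sup_{\tau\le t}e^{-c(t-\tau)}\delta(\tau).
\]
Note that $E(\tau)\le CE(t)$ for $t-1\le\tau\le t$. Iterating the recursion gives $y_j\le CE(j)^2$, and then \eqref{fill} gives $\|\bar P(j)\|_{L^\infty}\le CE(j)$. Applying \eqref{l1} from the integer part of $t$, we obtain $\|\bar P(t)\|_{L^\infty}\le CE(t)$ for all $t\le T$. The two gradient terms are bounded by \eqref{l3} on $(\max\{t-1,0\},t)$. Scaling back gives \eqref{keyest}.
\end{proof}

\subsection{Estimates for pressure}
Taking $p_2=0$ above, we can remove the assumption that the pressure is bounded.

\begin{theorem}\label{sup}
There is $c_0=c_0(U,\alpha,m)>0$ such that the following statements hold for solutions of \eqref{ibvp}.

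{\rm(i)} Let $M(t)>0$ be locally Lipschitz on $[0,\infty)$, with $M'\ge-c_0M/g(M)$. If $\|\psi(t)\|_{L^m}\le M(t)$ and $\|\bar p_0\|_{L^\infty}\le G(M(0))$, then
\begin{equation}\label{s1}
\|\bar p(t)\|_{L^\infty}\le CG(M(t))\qquad\text{for all }t\ge0 .
\end{equation}

{\rm(ii)} Let $2\le r<\infty$ and $r>na/q$. If $\|\bar p_0\|_{L^r}\le G(M)$ and $\|\psi\|_{L^m}\le M$ on $(0,t)$ for a constant $M>0$, then
\begin{equation}\label{s2}
\|\bar p(t)\|_{L^\infty}\le C(r)\,G(M)\Big(1+\frac{g(M)}t\Big)^{\frac n{qr-na}} .
\end{equation}

{\rm(iii)} If $p_0\in L^r(U)$ for such an $r$, then
\[
\limsup_{t\to\infty}\|\bar p(t)\|_{L^\infty}\le CG\big(\limsup_{t\to\infty}\|\psi(t)\|_{L^m}\big).
\]
\end{theorem}

\begin{proof}
(i) First let $M$ be constant. Suppose for the moment that $\bar p$ is bounded on $Q_T$, and write $\sup_{Q_T}|\bar p|=G(M_1)$. If $M_1\le M$ there is nothing to prove. Otherwise, Proposition \ref{key} with $p_2=0$, $B=0$ and $M_1$ in place of $M$ gives
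\[
M_1g(M_1)\le CG(M)+Cg(M_1)M .
\]
Thus $G(M_1)\le2CG(M)$ or $M_1\le2CM$, and \eqref{s1} follows in either case. The solutions for the uniformly parabolic laws $K_j$, with $\psi$ truncated at height $j$, are bounded on $Q_T$ by linear theory \cite[Chapter VI]{Lbook}. So they satisfy \eqref{s1}, and Lemma \ref{approx} gives \eqref{s1} for $p$.

We combine this case with Proposition \ref{key} once more. There is $C_1\ge1$ such that, if $\|\bar p(t_0)\|_{L^\infty}\le G(L)$ and $\|\psi\|_{L^m}\le M_0\le L$ on $(t_0,t)$, then
\begin{equation}\label{step}
\|\bar p(t)\|_{L^\infty}\le C_1G(L)\big(e^{-c(t-t_0)/g(L)}+M_0/L\big).
\end{equation}
Choose $b$ and $T_*$ with $C_1(e^{-cT_*}+2C_1/b)\le2^{-1-\alpha}$, and then $c_0$ with $c_0(2b)^\alpha T_*<\log2$.

Now let $M$ be variable. Suppose $\|\bar p(t_0)\|_{L^\infty}\le G(L)$ with $L=bM(t_0)$; this is true for $t_0=0$. Let $t_1$ be the first time after $t_0$ at which $M(t_1)=2C_1M(t_0)$ or $t_1=t_0+T_*g(L)$. As long as $M\ge M(t_0)/2$, we have $(\log M)'\ge-c_0(2b)^\alpha/g(L)$. So $M\ge M(t_0)/2$ on all of $[t_0,t_1]$, and on this interval \eqref{step} gives
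\[
\|\bar p(t)\|_{L^\infty}\le2C_1G(L)\le CG(M(t)).
\]
If $M(t_1)=2C_1M(t_0)$, then $\|\bar p(t_1)\|_{L^\infty}\le G(2C_1L)$. Otherwise $\|\bar p(t_1)\|_{L^\infty}\le2^{-1-\alpha}G(L)\le G(L/2)$. In both cases $\|\bar p(t_1)\|_{L^\infty}\le G(bM(t_1))$, so the step can be repeated. The successive times do not accumulate, since $M$ is continuous and positive.

(ii) Normalize at $M$. By truncating $\bar p_0$ and using non-expansiveness in $L^2$, we may assume that $p_0$ is bounded. Then $\bar p$ is bounded by (i). Also by (i), it is enough to consider $t\le1$.

Let $w=(1+\bar p^2)^{1/2}$ and $s\ge2$. By \eqref{barp}, \eqref{norm}, \eqref{ff} and Young's inequality,
\[
\ddt\int_Uw^s+\int_Uw^{s-2}|\nabla p|^q\le Cs^2\int_U(1+|F|^{q'})w^{s-a}.
\]
The function $z=w^{(s-a)/q}$ satisfies $|\nabla z|^q\le s^2w^{s-2}|\nabla p|^q$, so Lemma \ref{emb}(ii) gives
\[
\ddt\int_Uw^s+\frac12\int_Uw^{s-2}|\nabla p|^q\le Cs^k\int_Uw^s .
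\]
Taking $s=r$ shows that $\int_Uw^r\le C$ on $[0,t]$. Let $S(\tau)=\sup_{[\tau,t]}\|w\|_{L^\infty}$. On $[\tau,t]$ we have $|\nabla w^{s/q}|^q\le s^2S(\tau)^aw^{s-2}|\nabla p|^q$. For $\tau<\tau'\le t$, apply Lemma \ref{moser} with $\lambda=S(\tau)^{-a}/2$ on the subintervals of $[\tau,t]$ of length $\tau'-\tau$. Since $an/q<r$, we obtain
\[
S(\tau')^r\le CS(\tau)^{an/q}(\tau'-\tau)^{-n/q}\le\tfrac12S(\tau)^r+C(\tau'-\tau)^{-nr/(qr-na)}.
\]
Now \eqref{absorb} gives \eqref{s2}.

(iii) Suppose the upper limit of $\|\psi(t)\|_{L^m}$ is finite, and let $M_1$ be any larger number. By (ii), we can restart with bounded data at a time after which $\|\psi\|_{L^m}\le M_1$. Apply (i) to a function $M(t)$ that starts from a large value, solves $M'=-c_0M/g(M)$ until it reaches $M_1$, and is constant afterward.
\end{proof}

The Strict Degree Condition says precisely that $r=2$ is allowed in (ii) when $\alpha=\deg(g)$. Thus it matters only for the smoothing of $L^2$ initial data.

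\subsection{Estimates for pressure's gradient}
Let $\omega(x)=\log(2+1/\dist(x,\Gamma))$.

\begin{theorem}\label{vel}
Let $\Gamma$ be of class $C^2$, and let $|\psi|\le M$ on $\Gamma\times(0,T)$. If $\|\bar p_0\|_{L^\infty}\le G(M)$, then for $0<t\le T$ and a.e. $x\in U$,
\begin{equation}\label{v1}
|u(x,t)|\le CM\Big(1+\frac{g(M)}t\Big)\omega(x).
\end{equation}
If instead $\|\nabla p_0\|_{L^\infty}\le G(M)$, then $|u(x,t)|\le CM\omega(x)$. Consequently,
\begin{equation}\label{v2}
|\nabla p(x,t)|\le CG(M)\,\omega(x)^{1+\alpha}
\end{equation}
for $g(M)\le t\le T$ in the first case, and for $0<t\le T$ in the second.
\end{theorem}

In particular, at these times $\|\nabla p(t)\|_{L^s(U)}\le C(s)G(M)$ for every $s<\infty$.

\begin{proof}
\emph{Step 1. Reduction to regular solutions.} We use the following case of Lieberman's theorem \cite{L87}. Suppose that $DA$ is bounded and uniformly positive definite, $\psi$ is Lipschitz, $p_0\in C^2(\bar U)$, and $-A(\nabla p_0)\cdot\nu=\psi(\cdot,0)$ on $\Gamma$. Then $p$ and $\nabla p$ are H\"older continuous on $\bar U\times[0,T]$. In this situation the boundary condition holds pointwise. By interior Schauder theory, $p$ is also smooth near each point of $U\times(0,T]$ where $\nabla p\neq0$.

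We may assume $p_0=\bar p_0$. Choose smooth functions $p_0^j\to p_0$ in $L^2$. In the first case take them compactly supported in $U$ with $|p_0^j|\le G(M)$; in the second take $|\nabla p_0^j|\le CG(M)$. Choose Lipschitz fluxes $\psi^j\to\psi$ a.e. with $|\psi^j|\le M$. Modify them by linear interpolation for $t<1/j$, so that the compatibility condition for $K_j$ holds. For large $j$, these data satisfy the hypotheses of the theorem for the law $K_j$, with $CM$ in place of $M$. By Lemma \ref{approx}, it suffices to treat solutions with the regularity just described.

It also suffices to consider $t=T$. Normalize at $M$. Then $|\psi|\le1$, and $\osc_Up(t)\le C_1$ on $[0,T]$ by Theorem \ref{sup}.

\emph{Step 2. The barrier.} Fix $d\in C^2(\bar U)$, equal to $\dist(\cdot,\Gamma)$ near $\Gamma$, with $|\nabla d|\le1$ and $c\dist(\cdot,\Gamma)\le d\le\dist(\cdot,\Gamma)$. We will choose $\eps\in(0,1)$, $r_0>0$ and $L\ge1$, in this order. For $0<\sigma\le\sigma_0=3\operatorname{diam}U$, put
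\[
\ell(\sigma)=4(1+\alpha)+\log\frac{\sigma_0}\sigma,\qquad h(\sigma)=\int_0^{L\ell(\sigma)}g(s)ds,\qquad g_*=g(L\ell(\sigma))\ge1 .
\]
Let $\mu=-h'(\sigma)=Lg_*/\sigma$. By \eqref{struct},
\begin{equation}\label{hh}
4\sigma\mu=4Lg_*\le\frac{L\ell g_*}{1+\alpha}\le h\le L\ell g_*=G(L\ell),\qquad 0\le h''\le\frac{3\mu}{2\sigma}.
\end{equation}
Since $K(G(L\ell))=1/g_*$, it follows that
\begin{equation}\label{KK}
1/g_*\le K(\xi)\le C/g_*\qquad\text{for }h/2\le\xi\le h .
\end{equation}
For distinct $x,y\in\bar U$ define
\[
r=|x-y|,\qquad e=\frac{x-y}r,\qquad \sigma=r+\eps(d(x)+d(y)),\qquad \phi(x,y)=rh(\sigma).
\]
Then $\phi\ge4Lr$, and $\phi$ extends continuously by zero to $x=y$. Let $\vartheta(t)=C_1(T-t)/T$ in the first case of the theorem, and $\vartheta=0$ in the second. We claim that
\[
W(x,y,t)=p(x,t)-p(y,t)-\phi(x,y)-\vartheta(t)\le0\qquad\text{on }\bar U\times\bar U\times[0,T].
\]

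Suppose that $W$ has a positive maximum at $(x,y,t)$. Then $x\ne y$. If $L\ge C+C_1/r_0$, we also have $t>0$ and $r<r_0$. Put
\[
\zeta=\nabla_x\phi=(h-r\mu)e-\eps r\mu\nabla d(x),\qquad \zeta'=-\nabla_y\phi=(h-r\mu)e+\eps r\mu\nabla d(y).
\]
By \eqref{hh}, $h/2\le e\cdot\zeta\le|\zeta|\le h$, and the same holds for $\zeta'$.

\emph{Step 3. Both points are interior.} In this case $\nabla p(x,t)=\zeta$ and $\nabla p(y,t)=\zeta'$. The Hessian of $\phi$ in $\R^{2n}$ is
\[
\nabla^2\phi=(h-r\mu)\nabla^2r+(rh''-2\mu)\nabla r\otimes\nabla r+R .
\]
Here $R$ collects the terms containing derivatives of $d$, and $|R|\le C\eps\mu$ by \eqref{hh}. Since $\nabla^2r\ge0$,
\begin{equation}\label{hess}
\nabla^2\phi\le h\nabla^2r-\frac\mu2\nabla r\otimes\nabla r+C\eps\mu I .
\end{equation}
For $Z=(z,z')$ we have $\nabla r\cdot Z=e\cdot(z-z')$ and $\nabla^2r(Z,Z)=|\Pi(z-z')|^2/r$, where $\Pi$ is the projection onto $e^\perp$.

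Let $\tau=\eps r\mu/h\le1$, $b_1=\zeta/|\zeta|$ and $b_1'=\zeta'/|\zeta'|$. Then $|\Pi b_1|+|\Pi b_1'|+|b_1-b_1'|\le C\tau$. Complete $b_1$ and $b_1'$ to orthonormal bases with $|b_i-b_i'|\le C\tau$ for all $i$. These are eigenbases of $DA(\zeta)$ and $DA(\zeta')$. By \eqref{KK}, the corresponding eigenvalues $\lambda_i,\lambda_i'$ lie in $[(1-a)/g_*,C/g_*]$. For $i\ge2$ they equal $K(|\zeta|)$ and $K(|\zeta'|)$, so \eqref{struct} gives $|\sqrt{\lambda_i}-\sqrt{\lambda_i'}|\le C\tau g_*^{-1/2}$. Define
\[
Z_1=\big(\sqrt{\lambda_1}\,b_1,-\sqrt{\lambda_1'}\,b_1'\big),\qquad Z_i=\big(\sqrt{\lambda_i}\,b_i,\sqrt{\lambda_i'}\,b_i'\big)\quad\text{for }i\ge2 .
\]
For all $i$ we then have
\[
|Z_i|^2\le\frac C{g_*},\qquad h\nabla^2r(Z_i,Z_i)\le\frac{Ch\tau^2}{rg_*}\le\frac{C\eps\mu}{g_*}.
\]
Also $(\nabla r\cdot Z_1)^2\ge(1-a)/g_*$, because $e\cdot b_1\ge1/2$ and $e\cdot b_1'\ge1/2$.

At the maximum, $\sum_i\nabla^2W(Z_i,Z_i)\le0$. Since $p_t=\operatorname{tr}(DA(\nabla p)\nabla^2p)$, this and \eqref{hess} give
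\[
p_t(x,t)-p_t(y,t)\le\sum_i\nabla^2\phi(Z_i,Z_i)\le\frac\mu{g_*}\Big(C\eps-\frac{1-a}2\Big)\le-\frac{(1-a)L}{4\sigma_0},
\]
once $\eps=\eps(U,\alpha)$ is small. On the other hand, $W_t\ge0$ at the maximum, so the left-hand side is at least $\vartheta'$. This is a contradiction in the second case, and also in the first case if $L\ge C/T$.

\emph{Step 4. One point is on the boundary.} Exchanging $x$ with $y$ and $p$ with $-p$ if necessary, we may assume $x\in\Gamma$. By maximality, $\nabla p(x,t)=\zeta+\lambda\nu$ with $\lambda\ge0$. The monotonicity of $A$ then gives $A(\nabla p(x,t))\cdot\nu\ge A(\zeta)\cdot\nu$.

Since $\Gamma$ is of class $C^2$, we have $e\cdot\nu\ge-Cr$. Moreover, $\nabla d(x)=-\nu$ and $r\le\sigma\le2r$. Hence
\[
\zeta\cdot\nu\ge\eps r\mu-Crh\ge Lg_*\Big(\frac\eps2-Cr\ell(r)\Big)\ge\frac{\eps Lg_*}4,
\]
if $r_0=r_0(U,\alpha)$ is small. By \eqref{KK}, $-\psi(x,t)\ge\eps L/4$. This is impossible for $L>4/\eps$.

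The claim thus holds with $L=C(1+1/T)$ in the first case and $L=C$ in the second. Taking $t=T$ and letting $y\to x$, we get $|\nabla p(x,T)|\le h(2\eps d(x))$. By \eqref{hh}, this implies $|u(x,T)|\le L\ell(2\eps d(x))\le CL\omega(x)$. Scaling back proves both velocity bounds, and \eqref{v2} follows from \eqref{doub}.
\end{proof}

The logarithm cannot be improved in the class of laws considered. For Darcy's law, take $p=\operatorname{Re}(z\log z)$ on a smooth domain in the upper half-plane whose boundary contains a real interval around $0$. The flux is bounded, while $|u|$ is comparable to $\log(1/|z|)$ near $0$.

\section{Dependence on initial and boundary data}\label{sec4}

In this section $p_1$ and $p_2$ solve \eqref{ibvp} with the same polynomial $g$ and with fluxes $\psi_1,\psi_2$. Recall that $\D(t)$ is defined in \eqref{Ddef}.

\subsection{Results for pressure}

\begin{theorem}\label{data}
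Let $M,t>0$, and suppose that for $i=1,2$,
\begin{equation}\label{hyp}
\sup_{(0,t)}\|\psi_i\|_{L^m}\le M,\qquad \|\bar p_i(0)\|_{L^\infty}\le G(M).
\end{equation}
Then
\begin{equation}\label{d1}
\|\bar P(t)\|_{L^\infty(U)}\le C\D(t).
\end{equation}
If $p_i(0)\in L^r(U)$ with $r$ as in Theorem \ref{sup}, and $M_\infty=\max_i\limsup_{t\to\infty}\|\psi_i(t)\|_{L^m}$ is finite, then
\begin{equation}\label{d2}
\limsup_{t\to\infty}\|\bar P(t)\|_{L^\infty(U)}\le Cg(M_\infty)\limsup_{t\to\infty}\|\Psi(t)\|_{L^m}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{sup}(i), $|\bar p_i|\le CG(M)$ on $Q_t$. So Proposition \ref{key} with $B=0$ gives \eqref{d1}. For \eqref{d2}, let $M>M_\infty$. By Theorem \ref{sup}(iii), condition \eqref{hyp} holds with $CM$ when we restart at a large time. Apply \eqref{d1}, let $t\to\infty$, and then let $M\downarrow M_\infty$.
\end{proof}

Since $M$ may depend on $t$, estimate \eqref{d1} also covers unbounded fluxes. For instance, let the initial data be bounded and $\|\psi_i(t)\|_{L^m}=O(t^\beta)$ with $0<\alpha\beta<1$. Then $\|\bar P(t)\|_{L^\infty}\to0$ whenever $t^{\alpha\beta}\|\Psi(t)\|_{L^m}\to0$.

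\begin{example}\label{sharp}
(a) The uniform flow $p=-G(M)x_1$ has velocity $Me_1$ and flux $M\nu_1$. It satisfies $\|\bar p\|_{L^\infty}=c(U)G(M)$, so the growth in Theorem \ref{sup}(i) and (iii) is optimal. Two such flows with speeds $M_1,M_2\in[M/2,M]$ satisfy $\|\bar P\|_{L^\infty}\ge cg(M)|M_1-M_2|$. Hence both the factor $g(M_\infty)$ and the linear rate in \eqref{d2} are optimal, for every $g$ and every $U$.

(b) Suppose instead that $1<m<(n-1)(1+\deg(g))$. Take $x_\eps\notin\bar U$ at distance $\eps$ from $U$, and let
\[
u=\eps^{(n-1)(1-1/m)}\frac{x-x_\eps}{|x-x_\eps|^n}.
\]
This field is radial and divergence-free in $U$, so it is the velocity of a steady solution. Its flux is bounded in $L^m(\Gamma)$ as $\eps\to0$, whereas $\osc_Up\ge\eps\,G(c\eps^{-(n-1)/m})\to\infty$. So the threshold for $m$ cannot be lowered. We make no claim at the threshold itself.
\end{example}

\subsection{Results for pressure gradient}

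\begin{theorem}\label{grad}
Assume \eqref{hyp}.

{\rm(i)} We have $\|\nabla P\|_{2-a,t}\le C\D(t)$.

\noindent Suppose in addition that $\Gamma$ is of class $C^2$ and $|\psi_i|\le M$.

{\rm(ii)} If $1\le s<2$ and $t\ge2g(M)$, then $\|\nabla P\|_{s,t}\le C(s)\D(t)$.

{\rm(iii)} If $U'\Subset U$ and $t\ge t_0>0$, then $\|\nabla P(t)\|_{L^\infty(U')}\le C'\D(t)$, where $C'$ depends also on $g,M,U',t_0$.
\end{theorem}

\begin{proof}
Part (i) is contained in \eqref{keyest}. For (ii), normalize at $M$. By \eqref{v2} and \eqref{norm}, $1/K(\xi)\le C\omega^\alpha$ on $U\times I_t$. All powers of $\omega$ are integrable, so (ii) follows from \eqref{keyest} and
\[
\iint|\nabla P|^s\le\Big(\iint K(\xi)|\nabla P|^2\Big)^{s/2}\Big(\iint K(\xi)^{-s/(2-s)}\Big)^{1-s/2}.
\]

For (iii), take $U'\Subset U''\Subset U$. By \eqref{v1}, $|\nabla p_i|\le C'$ on $Q=U''\times(t-t_0/2,t]$. The spatial difference quotients of $p_i$ are therefore bounded solutions of linear, uniformly parabolic equations in divergence form. By the De Giorgi--Nash theorem \cite[Chapter III]{LSU}, $\nabla p_i$ is H\"older continuous on a smaller cylinder, with norm at most $C'$.

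The matrix $DA$ is locally H\"older continuous, because $A$ is the inverse of $u\mapsto g(|u|)u$. Thus $P$ solves the equation
\[
P_t=\nabla\cdot(\mathbf A\nabla P),\qquad \mathbf A=\int_0^1DA(\nabla p_2+\lambda\nabla P)\,d\lambda,
\]
which is uniformly parabolic with H\"older coefficients on that cylinder. The interior Schauder estimate in divergence form \cite[Chapter IV]{Lbook} gives $\|\nabla P(t)\|_{L^\infty(U')}\le C'\osc_QP$. Finally, $\osc_QP\le C'\D(t)$, by \eqref{d1} and the identity $\ddt\int_UP\,dx=-\int_\Gamma\Psi\,d\sigma$.
\end{proof}

By \eqref{v2}, each gradient is bounded in every $L^s(U)$ with $s<\infty$, so one might expect (ii) to hold for all such $s$. This is false for every nonlinear law.

\begin{proposition}\label{counter}
Let $n=3$ and $\deg(g)>0$. There are a smooth bounded domain $U$, a number $s_0<\infty$ and functions $\psi,\Psi\in L^\infty(\Gamma)$ of mean zero with the following property. The steady solutions $p^\delta$ with fluxes $\psi+\delta\Psi$ satisfy
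\[
\lim_{\delta\downarrow0}\delta^{-1}\|\nabla(p^\delta-p^0)\|_{L^s(U)}=\infty\qquad\text{for all } s\ge s_0 .
\]
\end{proposition}

\begin{proof}
We first construct homogeneous solutions in the half-space $\{x_3>0\}$. Rescale the variable $x_1$ and multiply the equation by a constant, so that its linearization at the solution $p=x_1$ becomes Laplace's equation. The steady equation is then $\nabla\cdot\tilde A(\nabla p)=0$. The field $\tilde A$ is smooth near the constant gradient $y_0$ of that solution, and
\[
D\tilde A(y_0)=I,\qquad D^2\tilde A(y_0)[z,e_2]=\beta(z_1e_2+z_2e_1).
\]
The second formula follows by differentiating $DA(y)e_2=K(|y|)e_2+K'(|y|)y_2y/|y|$ at $y=e_1$. We have $\beta\ne0$ because $K'(1)\ne0$.

Identify homogeneous functions with their restrictions to the closed hemisphere $S^+$, and let $\theta$ be the polar angle in the plane $x_3=0$. For functions of degree one, the Neumann problem corresponds to the operator
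\[
\varphi\mapsto\big((\Delta_{S^2}+2)\varphi,\ \partial_3\varphi|_{\partial S^+}\big),\qquad C^{2,1/2}(S^+)\to C^{0,1/2}(S^+)\times C^{1,1/2}(\partial S^+).
\]
This operator is Fredholm of index zero, and its kernel is spanned by $x_1$ and $x_2$. By Green's formula, $(x_2,0)$ is not in its range, and $(0,f)$ is in its range exactly when $f$ is orthogonal to $\cos\theta$ and $\sin\theta$.

So there is a harmonic function $h$ of degree one, even in $x_2$ and smooth on $S^+$, with $\partial_3h=\cos3\theta$ on $x_3=0$. On functions even in $x_2$, the operator $\Delta_{S^2}+2$ without boundary conditions has a bounded right inverse: prescribe a suitable multiple of $\cos\theta$ as Neumann datum. The implicit function theorem therefore gives a smooth curve of solutions of $\nabla\cdot\tilde A(\nabla p)=0$, of degree one and even in $x_2$, of the form
\[
p_\eps=y_0\cdot x+\eps h+O(\eps^2).
\]

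Next we seek $v=|x|^\gamma\varphi(x/|x|)$, odd in $x_2$ and with $\int_{S^+}(\varphi-x_2)x_2=0$, such that
\begin{equation}\label{lin}
\nabla\cdot(D\tilde A(\nabla p_\eps)\nabla v)=0,\qquad e_3\cdot D\tilde A(\nabla p_\eps)\nabla v=0\ \text{ on }x_3=0 .
\end{equation}
For $\eps=0$, one solution is $(\gamma,\varphi)=(1,x_2)$. The derivative of \eqref{lin} in $(\gamma,\varphi)$ at this point is
\[
(\dot\gamma,\dot\varphi)\mapsto\big((\Delta_{S^2}+2)\dot\varphi+3\dot\gamma x_2,\ \partial_3\dot\varphi\big),
\]
which is an isomorphism onto the pairs that are odd in $x_2$. We obtain a smooth curve of solutions $v_\eps$ with degrees $\gamma(\eps)$.

Suppose $\gamma'(0)=0$. Then $\dot v=\partial_\eps v_\eps|_{\eps=0}$ has degree one, and satisfies $\Delta\dot v=-2\beta\partial_1\partial_2h$ with $\partial_3\dot v=0$ on $x_3=0$. So $\dot v+\beta x_2\partial_1h$ is harmonic of degree one, with Neumann datum $3\beta\sin^2\theta\sin3\theta$. This is impossible, because $\int_0^{2\pi}\sin^3\theta\sin3\theta\,d\theta=-\pi/4$. Hence we can fix a small $\eps$ with $0<\gamma=\gamma(\eps)<1$.

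Return to the original variables, and put $p^0=p_\eps$, $v=v_\eps$ and $s_0=3/(1-\gamma)$. Let $U\subset\{x_3>0\}$ be a smooth bounded domain that coincides with the half-space near $0$. Then $\nabla p^0$ is bounded, $v\in W^{1,2}(U)$ and $\nabla v\notin L^{s_0}(U)$. The fluxes
\[
\psi=-A(\nabla p^0)\cdot\nu,\qquad \Psi=-DA(\nabla p^0)\nabla v\cdot\nu
\]
have mean zero. Both are bounded, since $\Psi$ vanishes near $0$. The steady solutions $p^\delta$ exist by convex minimization.

Suppose $\delta^{-1}\nabla(p^\delta-p^0)$ were bounded in $L^{s_0}(U)$ along a sequence $\delta\to0$. Along a subsequence it would converge weakly to some $\nabla\tilde v\in L^{s_0}(U)$, while
\[
\int_0^1DA\big(\nabla p^0+\lambda\nabla(p^\delta-p^0)\big)d\lambda\to DA(\nabla p^0)
\]
boundedly and almost everywhere. Then $\tilde v$ and $v$ would solve the same uniformly elliptic conormal problem in $W^{1,2}(U)$. Thus $\nabla\tilde v=\nabla v$, a contradiction.
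\end{proof}

We do not know the exact range of $s$ for which Theorem \ref{grad}(ii) holds.

\section{Dependence on the Forchheimer polynomial}\label{sec5}

Now $p_i$ solves \eqref{ibvp} with polynomial $g_i$ and flux $\psi_i$, and $u_i$ is its velocity. The symbols $g,G,K,\D(t)$ and $\|\cdot\|_{s,t}$ refer to $g_1$.

\subsection{Results for pressure}
First we fix $N\ge1$ and the exponents, and take $\alpha=\alpha_N$. Let $\mathbf D$ be a compact set of coefficient vectors $\vec a=(a_0,\dots,a_N)$ with $a_0,a_N>0$ and all $a_j\ge0$.

\begin{theorem}\label{coef}
Let $g_i$ have coefficients $\vec a^{(i)}\in\mathbf D$, and assume \eqref{hyp} with $M\ge1$. Then
\[
\|\bar P(t)\|_{L^\infty(U)}\le C\big(\D(t)+G(M)|\vec a^{(1)}-\vec a^{(2)}|\big),
\]
where the constants depend also on $\mathbf D$ and the exponents.
\end{theorem}

\begin{proof}
Let $\eps=|\vec a^{(1)}-\vec a^{(2)}|$. A change of $a_N$ would require $\theta=1-a$ in Proposition \ref{key}, which is not allowed. We remove it by scaling. Let
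\[
\lambda=\big(a_N^{(2)}/a_N^{(1)}\big)^{1/\alpha},\qquad p_3=\lambda p_2,\qquad g_3(s)=g_2(s/\lambda).
\]
Then $|\lambda-1|\le C\eps$, and $p_3$ solves \eqref{ibvp} with polynomial $g_3$, velocity $u_3=\lambda u_2$ and flux $\lambda\psi_2$. The leading coefficients of $g_1$ and $g_3$ agree, and the others differ by at most $C\eps$. With $\gamma=\min\{\alpha_N-\alpha_{N-1},1/2\}$, it follows that
\[
|g_3(s)/g_1(s)-1|\le C\eps(1+s)^{-\gamma}.
\]
Let $\theta=(1-\gamma)(1-a)$ and $B=A_3(\nabla p_3)-A_1(\nabla p_3)$. We have $|\nabla p_3|\ge c|u_3|^{1+\alpha}$, and $G(M)^\theta\le CM$ because $M\ge1$. So \eqref{pert} gives
\[
|B|\le C\eps|u_3|^{1-\gamma}\le C\eps|\nabla p_3|^\theta\le C\eps M\big(|\nabla p_3|/G(M)\big)^\theta .
\]
By Theorem \ref{sup}, $|\bar p_i|\le CG(M)$ for $i=1,2,3$. Hence Proposition \ref{key} applies to the pair $p_1,p_3$. To conclude, note that $|\bar p_3-\bar p_2|\le C\eps G(M)$ and $\|\lambda\psi_2-\psi_2\|_{L^m}\le C\eps M$.
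\end{proof}

Changing $a_N$ in Example \ref{sharp}(a) shows that the last term is optimal.

On $C^2$ domains we can compare two arbitrary polynomials, with different exponents and degrees. The constants then do not depend on the coefficients at all.

\begin{theorem}\label{law}
Let $\Gamma$ be of class $C^2$. There is $c_*=c_*(U,\alpha,m)\in(0,1]$ with the following property. For polynomials $g_1,g_2$ of degree at most $\alpha$ and $M>0$, put
\[
\Delta_M=\sup_{s\ge0}e^{-c_*s/M}\Big|\frac{g_2(s)}{g_1(s)}-1\Big| .
\]

{\rm(i)} If $|\psi_i|\le M$ on $\Gamma\times(0,t)$ and $\|\nabla p_i(0)\|_{L^\infty}\le G_i(M)$ for $i=1,2$, then
\[
\|\bar P(t)\|_{L^\infty(U)}\le C\big(\D(t)+G(M)\Delta_M\big).
\]

{\rm(ii)} If $p_i(0)\in L^\infty(U)$ and $\limsup_{t\to\infty}\|\psi_i(t)\|_{L^\infty}<M$ for $i=1,2$, then
\[
\limsup_{t\to\infty}\|\bar P(t)\|_{L^\infty(U)}\le C\Big(g(M)\limsup_{t\to\infty}\|\Psi(t)\|_{L^m}+G(M)\Delta_M\Big).
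\]
\end{theorem}

\begin{proof}
By Theorems \ref{sup} and \ref{vel}, there is a constant $C_*\ge1$ such that
\[
|\bar p_i|\le C_*G_i(M),\qquad |u_i|\le C_*M\omega .
\]
These bounds hold from time zero in case (i). In case (ii) they hold from some large time on, and we restart there. Let $c_*=1/(2\rho C_*)$, and note that $G_2(M)\le(1+e\Delta_M)G(M)$.

If $\Delta_M>1$, then $|\bar P|\le CG(M)\Delta_M$ and we are done. Let $\Delta_M\le1$, so that $|\bar p_i|\le CG(M)$. Since $\nabla p_2$ and $u_2$ are bounded in every $L^s(U)$ with $s<\infty$, the function $p_2$ is in the energy class of $g_1$. By \eqref{pert}, the field $B=A_2(\nabla p_2)-A_1(\nabla p_2)$ satisfies
\[
|B|\le\Delta_M|u_2|e^{c_*|u_2|/M}\le C_*\Delta_MM\,\omega e^{\omega/(2\rho)} .
\]
The function $H_0=\omega e^{\omega/(2\rho)}$ belongs to $L^\rho(U)$. Proposition \ref{key} with $\eps=\Delta_M$ gives (i), and (ii) follows as $t\to\infty$.
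\end{proof}

For example, let $g_1=a_0$ be Darcy's law and $g_2=\sum_{j\ge0}a_js^{\alpha_j}$. For equal data as in (i), we obtain
\[
\sup_{t\ge0}\|\bar P(t)\|_{L^\infty(U)}\le C\sum_{j\ge1}a_jM^{1+\alpha_j}.
\]
Uniform flows attain this bound up to a constant factor.

\subsection{Results for pressure's derivatives}

\begin{theorem}
In the setting of Theorem \ref{coef}, each statement of Theorem \ref{grad} holds under its own additional hypotheses, with $\D(t)+G(M)|\vec a^{(1)}-\vec a^{(2)}|$ in place of $\D(t)$. The constants depend also on $\mathbf D$ and the exponents. In the setting of Theorem \ref{law}{\rm(i)},
\[
\|\nabla P\|_{s,t}\le C(s)\big(\D(t)+G(M)\Delta_M\big)\qquad\text{for }1\le s<2 .
\]
\end{theorem}

\begin{proof}
The proofs of parts (i) and (ii) of Theorem \ref{grad} use only \eqref{keyest} and \eqref{v2}. So they apply to $p_1-p_3$ in Theorem \ref{coef}. The remainder $\nabla(p_3-p_2)=(\lambda-1)\nabla p_2$ has norm at most $C\eps G(M)$. For (i) this follows from Theorem \ref{grad}(i) applied to the pair $p_2,0$, and for (ii) it follows from \eqref{v2}. In the setting of Theorem \ref{law} the same argument applies to $P$ when $\Delta_M\le1$, and \eqref{v2} alone suffices when $\Delta_M>1$.

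For part (iii), the equation becomes $P_t=\nabla\cdot(\mathbf A\nabla P-B)$ with $B=(A_2-A_1)(\nabla p_2)$. Differentiating $g(|A|)A=y$ gives $\partial A/\partial a_j=-|A|^{\alpha_j}(DA)A$. This is locally H\"older continuous in $y$, uniformly for $\vec a$ in the convex hull of $\mathbf D$. Hence $B$ has an interior H\"older norm at most $C'|\vec a^{(1)}-\vec a^{(2)}|$, and the Schauder estimate applies as before.
\end{proof}

Our last result extends the interior estimates for $\bar p_t$ in \cite{HKP} to the whole of a Lipschitz domain.

\begin{theorem}\label{time}
Let $\alpha=\deg(g)$, $M\ge1$, $\|\bar p_0\|_{L^\infty}\le G(M)$ and $\sup_t\|\psi\|_{L^m}\le M$. Suppose that $\psi$ is locally Lipschitz from $[0,\infty)$ to $L^m(\Gamma)$. Then for a.e. $t>0$,
\[
\|\bar p_t(t)\|_{L^\infty(U)}\le C\Big(\frac{G(M)}t+g(M)\sup_{(0,t)}\|\psi_t\|_{L^m}\Big),
\]
where $C$ depends also on $g$. Moreover,
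\[
\limsup_{t\to\infty}\|\bar p_t(t)\|_{L^\infty(U)}\le Cg(M)\limsup_{t\to\infty}\|\psi_t(t)\|_{L^m}.
\]
\end{theorem}

\begin{proof}
For $1/2\le\lambda<1$, the function $\lambda^{-1}p(x,\lambda t)$ solves \eqref{ibvp} with polynomial $g/\lambda$ and flux $\psi(x,\lambda t)$. Comparing it with $p$ by Theorem \ref{coef}, and using \eqref{s1}, we get
\[
\|\bar p(t)-\bar p(\lambda t)\|_{L^\infty}\le C(1-\lambda)\Big(G(M)+g(M)\,t\sup_{(0,t)}\|\psi_t\|_{L^m}\Big).
\]
Thus $\bar p$ is locally Lipschitz from $(0,\infty)$ to $L^\infty(U)$. Dividing by $(1-\lambda)t$ and letting $\lambda\to1$ gives the first estimate. By \eqref{s1}, that estimate can be restarted at any time with $CM$ in place of $M$, which gives the second.
\end{proof}

\appendix
\section{Auxiliaries}

We use a standard absorption principle. Let $S\ge0$ be bounded on $[0,t]$, and let $\beta>0$. Then
\begin{equation}\label{absorb}
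S(\tau')\le\tfrac12S(\tau)+B(\tau'-\tau)^{-\beta}\ \text{ for all }0\le\tau<\tau'\le t\quad\Longrightarrow\quad S(t)\le C(\beta)Bt^{-\beta}.
\end{equation}
To see this, iterate along the times $(3/4)^{j/\beta}t$. The next lemma is a form of Moser's iteration.

\begin{lemma}\label{moser}
Let $0<t\le1$, $0<\lambda\le1$ and $1\le\Phi\le2$. Let $w\in C([0,t];L^2(U))$ be bounded and non-negative. Suppose that for every $s\ge2$ the integral $\int_U\Phi w^s$ is absolutely continuous on $[0,t]$, and
\[
\Big(\int_U\Phi w^sdx\Big)'+\lambda s^{-2}\int_U|\nabla w^{s/q}|^qdx\le C_0s^k\int_Uw^sdx .
\]
Then for $r\ge1$,
\[
\|w(t)\|_{L^\infty}^r\le C\lambda^{-n/q}t^{-1-n/q}\iint_{Q_t}w^r\qquad\text{and}\qquad \|w(t)\|_{L^\infty}\le C'\|w(0)\|_{L^\infty}.
\]
Here $C=C(U,q,C_0,k,r)$ and $C'=C'(U,q,C_0,k,\lambda)$.
\end{lemma}

\begin{proof}
Let $\chi=1+q/n$, $I(s,\tau)=\int_\tau^t\int_Uw^s$ and $S(\tau)=\sup_{[\tau,t]}\|w\|_{L^\infty}$. By the H\"older and Sobolev inequalities,
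\[
\int_Uw^{\chi s}\le C\Big(\int_Uw^s\Big)^{q/n}\int_U\big(|\nabla w^{s/q}|^q+w^s\big).
\]
Multiply the hypothesis by a cut-off in time which rises linearly from $0$ at $\tau$ to $1$ at $\tau'$, and integrate. This yields
\[
I(\chi s,\tau')\le\lambda^{-1}\big[Cs^{k+2}(\tau'-\tau)^{-1}I(s,\tau)\big]^\chi .
\]
For $r\ge2$, iterate with the exponents $r\chi^j$ and the times $\tau'-2^{-j}(\tau'-\tau)$. Since $\sum_{j\ge1}\chi^{-j}=n/q$, we obtain
\[
S(\tau')^r\le C\lambda^{-n/q}(\tau'-\tau)^{-1-n/q}I(r,\tau).
\]
This proves the first estimate for $r\ge2$. For $r<2$, use the case $r=2$, the bound $I(2,\tau)\le S(\tau)^{2-r}I(r,0)$, Young's inequality and \eqref{absorb}.

For the second estimate we use no cut-off. The numbers $Y(s)=I(s,0)+\|w(0)\|_{L^\infty}^s$ satisfy $Y(\chi s)\le[C's^{k+2}Y(s)]^\chi$. Hence $S(0)^2\le C'Y(2)$. Finally, $Y(2)\le C'\|w(0)\|_{L^\infty}^2$ by Gronwall's inequality.
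\end{proof}

\begin{lemma}\label{approx}
Let $p^j$ solve \eqref{ibvp} for the law $K_j=K+1/j$, with data $p_0^j\to p_0$ in $L^2(U)$ and $\psi^j\to\psi$ in $L^{q'}(0,T;L^m(\Gamma))$. Then $p^j(t)\rightharpoonup p(t)$ in $L^2(U)$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
The energy identity reads
\[
\frac12\|p^j(t)\|_{L^2}^2+\iint_{Q_t}\Big(A(\nabla p^j)\cdot\nabla p^j+\frac1j|\nabla p^j|^2\Big)=\frac12\|p_0^j\|_{L^2}^2-\int_0^t\!\int_\Gamma\psi^jp^j .
\]
With the trace inequality, it bounds $p^j$ in $L^\infty(0,T;L^2)\cap L^{q_K}(0,T;V)$, and it shows that $j^{-1}\nabla p^j\to0$ in $L^2(Q_T)$. Along a subsequence, $p^j\rightharpoonup p^*$ in $L^{q_K}(0,T;V)$ and $A(\nabla p^j)\rightharpoonup Z$ in $L^{q_K'}(Q_T)$.

Pass to the limit with smooth test functions. We find that $p^*$ is in the energy class, has initial value $p_0$, and satisfies \eqref{weak} with $Z$ in place of $A(\nabla p^*)$. We also find that $p^j(t)\rightharpoonup p^*(t)$ for every $t$. Comparing the energy identities of $p^j$ and $p^*$ gives
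\[
\limsup_{j\to\infty}\iint_{Q_T}A(\nabla p^j)\cdot\nabla p^j\le\iint_{Q_T}Z\cdot\nabla p^* .
\]
By Minty's lemma \cite[Chapter 2]{Lions}, $Z=A(\nabla p^*)$. By uniqueness, $p^*=p$ and the whole sequence converges.
\end{proof}

\end{document}
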